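\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Lat}{\mathcal{L}_q}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Et}{\widetilde{\mathsf{E}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{la}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\begin{document}

\title{An Asymptotically Sharp Kruskal--Katona Theorem\\ for Subspaces of $(\F_q)^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $m$ subspaces of dimension $k$ in $(\F_q)^n$, how few $\ell$-dimensional subspaces can lie in at least one of them? We determine the minimum up to an absolute constant factor, for all values of $q,n,k,\ell,m$. If $m=q^{ke+b}$ with $e\ge0$ an integer and $0\le b\le k$, it is
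\[
  \Theta\big(q^{\ell(e+k-\ell)+\min(b,\ell)}\big).
\]
The bound of Chowdhury and Patk\'os has $b\ell/k$ in place of $\min(b,\ell)$. We also find the minimum up to a factor $1+o(1)$ when $q^b$ and $q^{|b-\ell|}$ are large. It follows that the shadow minimization problem, which has no nested solutions in general, has nested solutions up to a factor of $10$, and that every ideal of subspaces has a sharp threshold at every scale.
\end{abstract}

\section{Introduction}

Write $\Lat(n)$ for the lattice of subspaces of $(\F_q)^n$ and $\Lat(n,k)$ for its members of dimension $k$. Put $[x]=(q^x-1)/(q-1)$ and $\qb{x}{k}=\prod_{i=0}^{k-1}[x-i]/[k-i]$, so that $|\Lat(n,k)|=\qb nk$. The \emph{$\ell$-shadow} of a family $S\subseteq\Lat(n,k)$ is
\[
  \partial_\ell S=\{B\in\Lat(n,\ell): B\subseteq A\text{ for some }A\in S\},
\]
and we abbreviate $\partial_{k-1}S$ to $\partial S$. The \emph{shadow minimization problem} asks for
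\[
  f_{k,\ell}(m)=\min\{|\partial_\ell S| : S\subseteq\Lat(n,k),\ |S|=m\}.
\]
We omit $n$ from the notation because our estimates will not depend on it.

For finite sets, this problem is solved by the Kruskal--Katona Theorem \cite{Katona,Kruskal}. For subspaces there are two general lower bounds, recalled in \S\ref{sec:earlier}. The bound of Chowdhury and Patk\'os \cite{CP} is exact when $m=\qb dk$ for an integer $d$. Rossman \cite{Rossman} improved it for $m\ge\qb{n-1}{k}$, deduced that ideals of $\Lat(n)$ have sharp thresholds, and left the optimal bound as an open problem.

Rossman's inequality measures $S$ against the whole of $\Lat(n,k)$, and it becomes weak once $n$ is larger than necessary. Our main result is that the same inequality holds, up to the value of one constant, when $S$ is measured against $\Lat(d,k)$ for \emph{any} integer $d$. The family need not lie in a $d$-dimensional space. Throughout, $C$ and $c$ are positive absolute constants, and so are all constants hidden in $O(\cdot)$ and $\Theta(\cdot)$.

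\begin{thm}\label{thm:main}
Let $1\le\ell<k<d$ be integers, let $n$ be arbitrary, and let $S\subseteq\Lat(n,k)$ be nonempty. Put
\[
  \nu_i=\frac{|\partial_iS|}{\qb di}\quad(i\le k)
  \qquad\text{and}\qquad
  w=\frac{[d-\ell]}{[d-k]}\,\nu_k .
\]
Then
\[
  \nu_\ell\ge\frac{w}{1+7w}
  \qquad\text{and}\qquad
  \nu_\ell\ge 1-Cw^{-c}.
\]
\end{thm}

Choosing $d$ to fit $|S|$ gives a bound that is tight for every size. For $1<m\le\qb nk$, let $d$ be the integer with $\qb{d-1}k<m\le\qb dk$, and define
\begin{equation}\label{eq:Phi}
  x=\frac{m}{\qb{d-1}k},\qquad
  w=\frac{x\qb{d-1}\ell}{\qb d\ell},\qquad
  \Phi_{k,\ell}(m)=\min\Big\{x\qb{d-1}\ell,\ \qb d\ell\Big\}.
\end{equation}
This $w$ agrees with the one in Theorem \ref{thm:main}. The two terms of $\Phi_{k,\ell}$ correspond to a union of about $x$ hyperplanes of a $d$-dimensional space, and to that space itself.

\begin{thm}\label{thm:KK}
For all $q$, all $1\le\ell<k\le n$ and all $1<m\le\qb nk$:
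\begin{enumerate}[\quad(i)\ ]
\item $\frac18\Phi_{k,\ell}(m)\le f_{k,\ell}(m)\le 3\Phi_{k,\ell}(m)$.
\item $f_{k,\ell}(m)=\big(1+O(x^{-1}+\min\{w,w^{-1}\}^{c})\big)\,\Phi_{k,\ell}(m)$.
\item There is an ordering of $\Lat(n,k)$, independent of $\ell$ and $m$, whose first $m$ members have an $\ell$-shadow of size at most $10f_{k,\ell}(m)$.
\end{enumerate}
\end{thm}

Since $q^{i(d-i)}\le\qb di\le\frac72q^{i(d-i)}$, part (i) is the formula in the abstract. Thus $\log f_{k,\ell}$, as a function of $\log m$, is a staircase whose slope alternates between $1$ and $0$. The Chowdhury--Patk\'os bound is the straight line through its lower corners, and is too small by a factor as large as $\Theta(q^{\ell(k-\ell)/k})$. Part (ii) gives the leading constant except at a bounded distance from a corner of the staircase.

An \emph{ideal} is a downward-closed subset $Q$ of $\Lat(n)$. Write $Q_k=Q\cap\Lat(n,k)$ and $\mu_k(Q)=|Q_k|/\qb nk$. Rossman's threshold theorem is the case $d=n$ of part (i) of the following consequence of Theorem \ref{thm:main}.

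\begin{thm}\label{thm:threshold}
There is an absolute constant $C'$ such that, for every ideal $Q$ in $\Lat(n)$, all integers $1\le\ell\le d\le n$ and all $0<\eps<1$:
\begin{enumerate}[\quad(i)\ ]
\item If $|Q_\ell|\le(1-\eps)\qb d\ell$, then $|Q_k|\le\eps\qb dk$ for all $k\ge\ell+C'(1+\log_q(1/\eps))$.
\item If $|Q_\ell|\le\frac1{14}\qb d\ell$, then $\mu_k(Q)\le2q^{-(n-d+1)(k-\ell)}\mu_\ell(Q)$ for all $\ell\le k\le n$.
\end{enumerate}
\end{thm}

We review earlier work in \S\ref{sec:earlier}. Theorem \ref{thm:main} is proved in \S\ref{sec:proof}, by an induction on random hyperplane sections. The matching construction and Theorem \ref{thm:KK} are in \S\ref{sec:tight}, together with what remains open. Theorem \ref{thm:threshold} is derived in \S\ref{sec:threshold}.

\section{Earlier $q$-analogs of Kruskal--Katona}\label{sec:earlier}

The first bound is the analog of Lov\'asz's form of the Kruskal--Katona Theorem. It is stated in \cite{CP} for $\ell=k-1$, and the general case follows by iteration.

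\begin{thm}[Chowdhury and Patk\'os \cite{CP}]\label{thm:CP}
If $S\subseteq\Lat(n,k)$ and $|S|=\qb yk$ for a real $y\ge k$, then $|\partial_\ell S|\ge\qb y\ell$ for all $\ell\le k$.
\end{thm}

The second bound depends on the ambient dimension.

\begin{thm}[Rossman \cite{Rossman}]\label{thm:Rossman}
If $S\subseteq\Lat(n,k)$ is nonempty and $\mu_i=|\partial_iS|/\qb ni$, then
\[
  \frac1{\mu_{k-1}}-1\le\frac{q[k-1][n-k]}{[k][n-k+1]}\Big(\frac1{\mu_k}-1\Big).
\]
\end{thm}

Iterating Theorem \ref{thm:Rossman} gives the first inequality of Theorem \ref{thm:main} for $d=n$, with $1$ in place of $7$. Its proof uses eigenvalues to bound the number of edges that $S$ spans in the Grassmann graph. No such edge bound holds independently of $n$: subspaces through a common $(k-1)$-space form a clique, and for large $n$ there are arbitrarily many of them. We therefore need a different argument, which does not use Theorem \ref{thm:Rossman}.

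Bezrukov and Blokhuis \cite{BB} solved the problem exactly for $q=2$ when $\ell=1$ or $k=n-1$. They also showed that $\mathcal L_2(n)$ is not a Macaulay poset for $n\ge4$. For the failure of nested solutions in projective planes, see \cite{HH,Ure}.

The staircase shape has appeared before for unions of affine lines and planes, which correspond to $\ell=1$. There R.~Oberlin \cite{Oberlin} found the correct exponent of $q$ when the dimensions are fixed, and Zahl \cite{Zahl} proved the Euclidean version for lines. Theorem \ref{thm:KK} treats all $\ell$, with constants that are uniform in the dimensions, so it also has content for a fixed field such as $\F_2$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The heart of the proof is a bound on the average degree of a family.

\begin{df}
Let $S\subseteq\Lat(n,k)$ be nonempty. A \emph{face} of $A\in S$ is a $(k-1)$-dimensional subspace of $A$. The \emph{degree} $\deg(B)$ of $B\in\partial S$ is the number of members of $S$ containing $B$. The \emph{average degree} of $S$ is
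\[
  D(S)=\frac{[k]\,|S|}{|\partial S|}.
\]
\end{df}

\begin{thm}\label{thm:degree}
Let $k\ge2$ and $e\ge1$ be integers and let $\lambda\ge1$ be real. Every nonempty $S\subseteq\Lat(n,k)$ satisfies
\[
  D(S)\le\lambda[e]+\Big(1+\frac1\lambda\Big)\frac{|S|}{q^{(k-1)e}}.
\]
\end{thm}

We prove this in \S\ref{sec:sections} and deduce the two inequalities of Theorem \ref{thm:main} in \S\ref{sec:first} and \S\ref{sec:second}.

\subsection{Random hyperplane sections}\label{sec:sections}

Fix $n$ and $k\ge2$, and put $K=[k]$ and $\theta=q^{1-k}$. We will use the identities
\begin{equation}\label{eq:K}
  K-\frac{K-1}{q}=q^{k-1},\qquad (q-1)(K-1)=q^k-q .
\end{equation}

Let $S\subseteq\Lat(n,k)$ have size $m\ge1$ and average degree $D$. Let $H$ be the kernel of a uniformly random linear functional on $(\F_q)^n$, the zero functional included. Each $i$-dimensional subspace lies in $H$ with probability $q^{-i}$. Define
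\[
  S_H=\{A\in S:A\subseteq H\},\qquad
  p=\frac{|S_H|}{m},\qquad
  \tau=p+\frac{1-p}{K},\qquad
  r=\frac p\tau,\qquad
  Y=\frac{|\partial S_H|}{\tau\,|\partial S|}.
\]
Note that $0\le r\le1$. A member of $S_H$ has $K$ faces in $H$, and every other member of $S$ has exactly one. Hence
\begin{equation}\label{eq:tau}
  \sum_{B\in\partial S,\ B\subseteq H}\deg(B)=Km\tau .
\end{equation}
Taking expectations gives $\E\tau=\theta$. So $\Et X=\E[\tau X]/\theta$ is the expectation with respect to a new probability measure on the choices of $H$.

\begin{la}\label{la:moments}
We have
\[
  \Et\, r=\frac1q,\qquad
  \Et\, r^2\le\frac1{q^2}\Big(1+\frac{q-1}{D}\Big),\qquad
  \Et\, Y\le1 .
\]
\end{la}

\begin{proof}
The first claim is $\E p=q^{-k}$. The third holds because every member of $\partial S_H$ is a member of $\partial S$ lying in $H$, so that $\E|\partial S_H|\le\theta|\partial S|$.

For the second, let $\deg_H(B)$ count the members of $S_H$ containing $B$. Over $B\in\partial S$ with $B\subseteq H$, these numbers sum to $Kmp$. By \eqref{eq:tau} and Cauchy--Schwarz,
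\[
  Km\,\tau r^2=\frac{(Kmp)^2}{Km\tau}\le\sum_{B\in\partial S,\ B\subseteq H}\frac{\deg_H(B)^2}{\deg(B)} .
\]
Conditional on $B\subseteq H$, the events $A\subseteq H$ for the members $A\supset B$ of $S$ are pairwise independent, each of probability $1/q$. Thus
\[
  \E[\deg_H(B)^2\mid B\subseteq H]=\frac{\deg(B)^2+(q-1)\deg(B)}{q^2}.
\]
Therefore $Km\,\E[\tau r^2]\le\theta\,(Km+(q-1)|\partial S|)/q^2$. Divide by $\theta Km$.
\end{proof}

The next lemma is the induction step. For $\alpha,\beta>0$, call $(\alpha,\beta)$ \emph{valid} if $D(S)\le\alpha+\beta|S|$ for every nonempty $S\subseteq\Lat(n,k)$.

\begin{la}\label{la:step}
If $(\alpha,\beta)$ is valid, then so is $(\alpha',\beta')$, where
\[
  \alpha'=q\alpha+1,\qquad \beta'=\theta\beta\Big(1+\frac{q-1}{q\alpha}\Big).
\]
\end{la}

\begin{proof}
Suppose not, and let $S$ be a smallest counterexample. In the notation above,
\begin{equation}\label{eq:counter}
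  D>\alpha'+\beta'm .
\end{equation}
Define the linear functions
\[
  u(t)=K-(K-1)t,\qquad M(t)=\alpha u(t)+\beta mt .
\]
Both are positive on $[0,1]$. From the definition of $\tau$ we get $u(r)=1/\tau$ and $M(r)=(\alpha+\beta mp)/\tau$.

If $p>0$, then $Y=Dr/D(S_H)$, and we have two bounds on $D(S_H)$. Validity of $(\alpha,\beta)$ gives $D(S_H)\le\alpha+\beta mp$. We also have $D(S_H)\le\alpha'+(D-\alpha')p$: this is an equality for $p=1$, and for $p<1$ it follows from the minimality of $S$ and \eqref{eq:counter}. Hence
\begin{equation}\label{eq:Y}
  Y\ge\frac{Dr\,u(r)}{M(r)}
  \qquad\text{and}\qquad
  Y\ge\frac{Dr}{\alpha'+(D-\alpha')p}.
\end{equation}
Both inequalities also hold when $p=0$. We distinguish two cases according to the slope of $M$.

\medskip
\emph{Case 1: $\beta m\ge\alpha(K-1)$.} Here $M$ is nondecreasing, so $u/M$ is decreasing and convex on $[0,1]$. Put $s=(D+q-1)/(qD)$. Then $q\,\Et r^2\le s\le1$ by Lemma \ref{la:moments}. Jensen's inequality for the expectation $X\mapsto q\,\Et[rX]$ gives
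\[
  1\ge\Et Y\ge D\,\Et\Big[r\,\frac{u(r)}{M(r)}\Big]\ge\frac Dq\cdot\frac{u(s)}{M(s)} .
\]
By \eqref{eq:K}, $u(s)=(q^k(D-1)+q)/(qD)$. So
\[
  D\le q\alpha+q\beta m\,\frac{s}{u(s)}\le q\alpha+\theta\beta m\,\frac{D+q-1}{D-1}.
\]
Since $q\alpha<D-1$, we have $\beta'\ge\theta\beta\,(D+q-2)/(D-1)$. It follows that
\[
  \beta'm\ge(D-q\alpha)\,\frac{D+q-2}{D+q-1}\ge D-q\alpha-1=D-\alpha',
\]
which contradicts \eqref{eq:counter}.

\medskip
\emph{Case 2: $\beta m<\alpha(K-1)$.} Here $M$ is decreasing. Consider the concave quadratic
\[
  G(t)=Dt\,u(t)-M(t)=(Dt-\alpha)u(t)-\beta mt .
\]
By Lemma \ref{la:moments}, \eqref{eq:K} and \eqref{eq:counter},
\begin{align*}
  \Et\,G(r)&=D\Big(\frac Kq-(K-1)\,\Et r^2\Big)-\alpha q^{k-1}-\frac{\beta m}q\\
  &\ge q^{k-2}\big(D-(1-\theta)-q\alpha-\theta\beta m\big)>0 .
\end{align*}
Let $r_0=\alpha'K/(D(K-1))$. Substituting gives
\[
  G(r_0)=\frac{K}{D(K-1)}\Big(\big(\alpha'K-\alpha(K-1)\big)(D-\alpha')-\alpha'\beta m\Big).
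\]
This is positive, because $\alpha'K-\alpha(K-1)>\alpha'/\theta$ by \eqref{eq:K} and $D-\alpha'>\theta\beta m$ by \eqref{eq:counter}. As $G(0)<0$, the roots of $G$ satisfy $0<r_1<r_0<r_2$. Also $r_1<1$, since $\Et\,G(r)>0$. We claim that for every $H$,
\begin{equation}\label{eq:pointwise}
  Y-1\ge\frac{G(r)}{M(r_1)} .
\end{equation}

Suppose first that $r\le r_2$. The first bound in \eqref{eq:Y} says that $Y-1\ge G(r)/M(r)$. If $r\le r_1$, then $G(r)\le0$ and $M(r)\ge M(r_1)$. If $r_1\le r\le r_2$, then $G(r)\ge0$ and $M(r)\le M(r_1)$. Either way \eqref{eq:pointwise} follows.

Suppose next that $r>r_2$. Then $G(r)<0$, so it suffices to show $Y\ge1$. We have $r-p=r(1-\tau)=r(1-p)(K-1)/K$. Since $r>r_0$,
\[
  Dr-\alpha'-(D-\alpha')p=(1-p)\Big(Dr\,\frac{K-1}{K}-\alpha'\Big)\ge0 .
\]
The second bound in \eqref{eq:Y} now gives $Y\ge1$, and \eqref{eq:pointwise} is proved.

Averaging \eqref{eq:pointwise} yields $\Et Y>1$, contrary to Lemma \ref{la:moments}.
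\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
We begin with the standard count of pairs. Two distinct members of $S$ have at most one common face, so $\sum_B\deg(B)(\deg(B)-1)\le m(m-1)$. By Cauchy--Schwarz,
\[
  D(S)\le\frac{\sum_B\deg(B)^2}{\sum_B\deg(B)}\le1+\frac{m-1}K .
\]
Thus $(\lambda[1],1/K)$ is valid. Since $q\lambda[i]+1\le\lambda[i+1]$, repeated use of Lemma \ref{la:step} shows that $(\lambda[e],\beta_e)$ is valid, where
\[
  \beta_e=\frac{\theta^{e-1}}{K}\prod_{i=1}^{e-1}\Big(1+\frac{q-1}{q\lambda[i]}\Big).
\]
For $i\ge2$ we have $[i]\ge q^{i-2}(q+1)$. This gives $1/K\le\theta q/(q+1)$. It also shows that the factors with $i\ge2$ have product at most $\exp(1/(q+1))\le(q+1)/q$. The factor with $i=1$ is at most $1+1/\lambda$. Hence $\beta_e\le(1+1/\lambda)\theta^e$.
\end{proof}

\subsection{The first inequality}\label{sec:first}

Let $P=\prod_{s\ge2}(1-q^{-s})^{-1}$. Since $\prod_{s\ge1}(1-2^{-s})=0.288\ldots>2/7$ and $\sum_{s\ge2}q^{-s}=1/(q(q-1))$, we have
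\[
  P\cdot\frac q{q-1}<\frac72,\qquad P\le1+\frac4{q^2}\le2 .
\]

\begin{la}\label{la:one}
In the notation of Theorem \ref{thm:main}, for all $2\le i\le k$ and $\lambda\ge1$,
\[
  \frac1{\nu_{i-1}}\le\lambda\,\frac{[d-i]}{[d-i+1]}\cdot\frac1{\nu_i}+\Big(1+\frac1\lambda\Big)P .
\]
\end{la}

\begin{proof}
We have $D(\partial_iS)=[d-i+1]\,\nu_i/\nu_{i-1}$ and
\[
  |\partial_iS|=\nu_i\,[d-i+1]\prod_{s=2}^i\frac{[d-i+s]}{[s]}\le\nu_i\,[d-i+1]\,Pq^{(i-1)(d-i)} .
\]
Apply Theorem \ref{thm:degree} to $\partial_iS$ with $e=d-i$, and divide by $[d-i+1]\,\nu_i$.
\end{proof}

Take $\lambda=1$, multiply by $[d-i+1]$, and sum over $\ell<i\le k$. The sum telescopes to
\[
  \frac{[d-\ell]}{\nu_\ell}\le\frac{[d-k]}{\nu_k}+2P\sum_{i=\ell+1}^k[d-i+1]\le\frac{[d-k]}{\nu_k}+7[d-\ell].
\]
That is, $1/\nu_\ell\le1/w+7$, which is the first inequality of Theorem \ref{thm:main}.

\subsection{The second inequality}\label{sec:second}

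Once $\nu_i$ exceeds a constant, we must show that further shadows push it quickly towards $1$. We extract this from Lemma \ref{la:one} by the familiar tensor power trick. Logarithms without a subscript are natural.

\begin{la}\label{la:contract}
There is an absolute constant $0<c_0\le1/2$ with the following property. In the notation of Theorem \ref{thm:main}, if $2\le i\le k$ and $\nu_i\ge\exp(-h)$ with $0\le h\le3$, then
\[
  \log(1/\nu_{i-1})\le q^{-c_0}(h+2q^{i-d}).
\]
\end{la}

\begin{proof}
Put $h'=h+2q^{i-d}\in(0,4]$ and $t=\lceil4/h'\rceil$, so that $4\le th'\le8$. For $T\subseteq\Lat(n,j)$, let $T^{\otimes t}$ be the family of $j$-dimensional subspaces of $((\F_q)^n)^t$ all of whose $t$ coordinate projections belong to $T$. These projections are necessarily injective, so $\partial(T^{\otimes t})\subseteq(\partial T)^{\otimes t}$.

Let $g(d,j)=\prod_{s=0}^{j-1}(q^d-q^s)$ be the number of linearly independent $j$-tuples in $(\F_q)^d$, so that $\qb dj=g(d,j)/g(j,j)$. An ordered basis of a member of $T^{\otimes t}$ is the same thing as a $t$-tuple of ordered bases of members of $T$. Therefore
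\[
  \frac{|T^{\otimes t}|}{\qb{td}j}=\bigg(\frac{|T|}{\qb dj}\bigg)^t\,\frac{g(d,j)^t}{g(td,j)} .
\]
The last fraction is at most $1$. For $j<d$ it is at least $\prod_{s>d-j}(1-q^{-s})^t\ge\exp(-2tq^{j-d})$.

Consequently the family $(\partial_iS)^{\otimes t}$ has at least $\exp(-th')\qb{td}i$ members, and its shadow has at most $\nu_{i-1}^t\qb{td}{i-1}$. Lemma \ref{la:one}, applied to this family with $td$ in place of $d$, gives
\[
  \nu_{i-1}^{-t}\le\frac\lambda q\exp(th')+\Big(1+\frac1\lambda\Big)P\qquad\text{for all }\lambda\ge1 .
\]
For $\lambda=1$, the right side is at most $\frac12\exp(th')+4\le\exp(th'-\frac12)$. So
\[
  \log(1/\nu_{i-1})\le h'-\frac1{2t}\le\frac{15}{16}h' .
\]
For $\lambda=\sqrt q$, the right side is $1+O(q^{-1/2})$. So
\[
  \log(1/\nu_{i-1})\le O(q^{-1/2})/t\le O(q^{-1/2})\,h' .
\]
The smaller of these two bounds is at most $q^{-c_0}h'$ for a suitable absolute constant $c_0$.
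\end{proof}

We can now finish the proof of Theorem \ref{thm:main}. By taking $C$ large, we may assume $w\ge2$. If $\nu_k\ge1$, then $\nu_\ell\ge1$ by Theorem \ref{thm:CP}, so we may also assume $\nu_k<1$. For $\ell\le i\le k$ we have $[d-\ell]/[d-i]\le2q^{i-\ell}$. In particular $w<2q^{k-\ell}$, and the first inequality of Theorem \ref{thm:main}, with $i$ in place of $\ell$, gives
\begin{equation}\label{eq:inter}
  \frac1{\nu_i}\le\frac{2q^{i-\ell}}w+7\qquad(\ell\le i\le k).
\end{equation}
(For $i=k$ this is immediate from the definition of $w$.)

Suppose that $w<2q$. Lemma \ref{la:one} with $i=\ell+1$ and $\lambda=\sqrt w$, together with \eqref{eq:inter}, gives
\[
  \frac1{\nu_\ell}\le\frac{\sqrt w}q\Big(\frac{2q}w+7\Big)+\Big(1+\frac1{\sqrt w}\Big)\Big(1+\frac4{q^2}\Big)=1+O(w^{-1/2}).
\]

Suppose instead that $w\ge2q$, and let $s=\lfloor\log_q(w/2)\rfloor$. Then $1\le s\le k-\ell$. Put $h_i=\max\{0,\log(1/\nu_i)\}$. By \eqref{eq:inter}, $h_i\le\log8<3$ for $\ell\le i\le\ell+s$. Lemma \ref{la:contract} therefore gives $h_{i-1}\le q^{-c_0}(h_i+2q^{i-d})$ for $\ell<i\le\ell+s$. Using $d>\ell+s$ and $c_0\le1/2$, we obtain
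\[
  h_\ell\le3q^{-c_0s}+2\sum_{j=1}^sq^{-c_0j}\,q^{j-s}=O(q^{-c_0s}).
\]
Finally $q^{2s}\ge q^{s+1}>w/2$, so $\nu_\ell\ge1-h_\ell\ge1-O(w^{-c_0/2})$.

This proves Theorem \ref{thm:main} with $c=c_0/2$. \qed

\section{Tightness of the bound}\label{sec:tight}

Choose subspaces $V_0\subset V_1\subset\dots\subset V_n$ with $\dim V_d=d$. For each $d\ge1$, list the $[d]$ hyperplanes of $V_d$ in any order that begins with $V_{d-1}$. Let $Q^{d,N}$ be the ideal generated by the first $N$ of them. These ideals form a chain
\[
  \dots\subseteq Q^{d,1}\subseteq Q^{d,2}\subseteq\dots\subseteq Q^{d,[d]}\subseteq Q^{d+1,1}\subseteq\dots\subseteq\Lat(n),
\]
which includes the ideal of all subspaces of $V_d$, for every $d$. Order each $\Lat(n,k)$ by first appearance in the chain, breaking ties arbitrarily. Then every level of every ideal in the chain is an initial segment.

\begin{la}\label{la:construct}
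With $x$ and $w$ as in \eqref{eq:Phi}, some ideal $Q$ in the chain has $|Q_k|\ge m$ and
\[
  |Q_\ell|\le
  \begin{cases}
    (1+w+x^{-1})\,w\qb d\ell&\text{if }w\le1/3,\\[3pt]
    \qb d\ell&\text{if }w>1/3 .
  \end{cases}
\]
\end{la}

\begin{proof}
If $w>1/3$, take all subspaces of $V_d$. Assume $w\le1/3$. As $d-\ell\ge2$, we have $w=x[d-\ell]/[d]\ge\frac34xq^{-\ell}$, and so $xq^{-k}\le\frac23w$. Let
\[
  N=\Big\lceil\frac{x}{1-xq^{-k}}\Big\rceil .
\]
Then $N\le(1+w)x+1\le q^k+1\le[d]$, so we may take $Q=Q^{d,N}$. The bound on $|Q_\ell|$ follows from $|Q_\ell|\le N\qb{d-1}\ell$.

Each hyperplane of $V_d$ contains $\qb{d-1}k$ subspaces of dimension $k$, and two distinct hyperplanes share $\qb{d-2}k\le q^{-k}\qb{d-1}k$ of them. By Cauchy--Schwarz and the choice of $N$,
\[
  |Q_k|\ge\frac{N\qb{d-1}k}{1+Nq^{-k}}\ge x\qb{d-1}k=m .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KK}]
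Let $I$ consist of the first $m$ members of $\Lat(n,k)$, and let $Q$ be given by Lemma \ref{la:construct}. Then $I\subseteq Q_k$, so $\partial_\ell I\subseteq Q_\ell$. Together with Theorem \ref{thm:main}, this gives
\[
  \max\Big\{\frac w{1+7w},\ 1-Cw^{-c}\Big\}\qb d\ell\ \le\ f_{k,\ell}(m)\ \le\ |\partial_\ell I|\ \le\ |Q_\ell| .
\]
Since $\Phi_{k,\ell}(m)=\min\{w,1\}\qb d\ell$, parts (i) and (ii) follow from Lemma \ref{la:construct}. For (iii), the ratio of $|Q_\ell|$ to $\frac w{1+7w}\qb d\ell$ is at most $(2+w)(1+7w)<10$ when $w\le1/3$, and at most $7+1/w<10$ otherwise.
\end{proof}

The Kruskal--Katona Theorem characterizes the face numbers of simplicial complexes. Because one chain serves all levels at once, we get an approximate characterization for ideals of subspaces. Set $\Phi_{k,\ell}(0)=0$ and $\Phi_{k,\ell}(1)=\qb k\ell$.

\begin{cor}
Let $m_1,\dots,m_n$ be integers with $0\le m_k\le\qb nk$. For there to be an ideal $Q$ with $|Q_k|=m_k$ for all $k$,
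\begin{itemize}
\item it is necessary that $m_\ell\ge\frac18\Phi_{k,\ell}(m_k)$ for all $1\le\ell<k\le n$, and
\item it is sufficient that $m_\ell\ge\min\big\{3\Phi_{k,\ell}(m_k),\qb n\ell\big\}$ for all $1\le\ell<k\le n$.
\end{itemize}
\end{cor}

\begin{proof}
Necessity is Theorem \ref{thm:KK}(i). For sufficiency, take the zero subspace together with the first $m_k$ members of each $\Lat(n,k)$. By Lemma \ref{la:construct}, the $\ell$-shadow of level $k$ lies in an initial segment of size at most $\min\{3\Phi_{k,\ell}(m_k),\qb n\ell\}$. (If $m_k=1$, use the subspaces of $V_k$ instead.) So this family is an ideal.
\end{proof}

We have not determined $f_{k,\ell}(m)$ exactly, and that problem remains open. Even the leading constant is left undetermined in the two ranges $x=O(1)$ and $w=\Theta(1)$. We also do not know whether the constant $7$ in Theorem \ref{thm:main} can be lowered to $1$, as it can when $d=n$.

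\section{Application to thresholds at every scale}\label{sec:threshold}

Rossman's theorem describes how $\mu_k(Q)$ falls from near $1$ to near $0$. Theorem \ref{thm:threshold} describes what happens afterwards, when $\mu_k(Q)$ may be exponentially small. For every $d$, the ratio $|Q_k|/\qb dk$ passes from $1-\eps$ to $\eps$ within $O(1+\log_q(1/\eps))$ levels. Under the hypothesis $|Q_\ell|=\frac12\qb d\ell$ with $d$ large, Theorem \ref{thm:CP} guarantees such a drop only after about $\ell\log(1/\eps)$ levels.

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
In both parts $|Q_\ell|<\qb d\ell$, so $Q$ has no member of dimension $d$ or more. We may thus assume that $\ell<k<d$ and that $S=Q_k$ is nonempty. We apply Theorem \ref{thm:main} to $S$, noting that $\partial_\ell S\subseteq Q_\ell$ and $w\ge q^{k-\ell}\nu_k$.

(i) If $\nu_k>\eps$, then
\[
  1-\eps\ge\nu_\ell>1-C(\eps q^{k-\ell})^{-c}.
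\]
This forces $q^{k-\ell}<\eps^{-1}(C/\eps)^{1/c}$, and hence $k-\ell<C'(1+\log_q(1/\eps))$ for a suitable $C'$.

(ii) As $\nu_\ell\le1/14$, we have $1/w\ge1/\nu_\ell-7\ge1/(2\nu_\ell)$. So $\nu_k\le2q^{\ell-k}\nu_\ell$. When $i$ increases by one, the ratio $\qb di/\qb ni$ is multiplied by $[d-i]/[n-i]\le q^{d-n}$. Therefore
\[
  \mu_k(Q)=\nu_k\frac{\qb dk}{\qb nk}
  \le2q^{-(n-d+1)(k-\ell)}\,\nu_\ell\,\frac{\qb d\ell}{\qb n\ell}
  \le2q^{-(n-d+1)(k-\ell)}\mu_\ell(Q).\qedhere
\]
\end{proof}

The rate in part (ii) is optimal. The ideal of all subspaces of $V_{d-1}$ satisfies the hypothesis whenever $q^\ell\ge14$, and it has $\mu_k/\mu_\ell=\Theta(q^{-(n-d+1)(k-\ell)})$ for all $\ell\le k<d$.

\end{document}
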